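\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mthm}{Theorem}[section]
\newtheorem{mprop}[mthm]{Proposition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Direct images of relative tensor bundles]{Positivity of direct images of relative tensor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

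\begin{abstract}
We determine the tensor bundles whose direct image is semi-positive for every semi-stable family over a curve. In each relative dimension $n\ge2$, the irreducible ones are exactly the bundles of $p$-forms and the pluricanonical bundles. In particular, pluricanonically twisted $1$-forms can have a direct image with a negative quotient, however large the twist, even for surfaces of general type. If the general fiber has ample canonical bundle, we show on the contrary that every tensor bundle has a positively curved direct image after an explicit pluricanonical twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a semi-stable fibration over a smooth projective curve, with fibers of dimension $n$, and let $\Om_f$ be its bundle of relative logarithmic $1$-forms. Every $\lam=(\lam_1\ge\dots\ge\lam_n)\in\BZ^n$ defines an irreducible representation of $GL_n$, hence a vector bundle $\Gamma^\lam\Om_f$ on $X$. Our main result is the following.

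\begin{mthm}\label{MT}
Let $n\ge 2$. The following properties of $\lam$ are equivalent.

{\rm (1)} The bundle $f_\star\Gamma^\lam\Om_f$ is nef for every $f$ as above.

{\rm (2)} For every $f$ as above, $f_\star\Gamma^\lam\Om_f$ is zero or admits a singular Hermitian metric with Griffiths semi-positive curvature.

{\rm (3)} Either $\lam=(1,\dots,1,0,\dots,0)$, so that $\Gamma^\lam\Om_f=\Om^p_f$ for some $p$, or $\lam=(m,\dots,m)$ with $m\ge0$, so that $\Gamma^\lam\Om_f=mK_{X/Y}$.

\noindent If $\lam_n\ge0$ and {\rm (3)} fails, then {\rm (1)} fails for a fibration whose general fiber is of general type.
\end{mthm}

The two cases in (3) are known. The case of $p$-forms comes from Hodge theory, by the work of Griffiths \cite{Gr}, Fujita \cite{Ft} and Kawamata (see \cite{Ka}, \cite{FF}). The pluricanonical case is due to Kawamata \cite{Ka82} and Viehweg \cite{Vi}, and in its metric form to P\u aun and Takayama \cite{PT}. What we add is the implication $(1)\Rightarrow(3)$: there is no third theorem of this kind.

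The bundles $\Om_f^p\ot mK_{X/Y}$ lie between the two known cases, and one might expect them to be positive at least when $m$ is large in terms of $n$. This is true for canonically polarized fibers, over a base of any dimension.

\begin{mthm}\label{MT2}
Let $f:X\to Y$ be a surjective morphism of projective manifolds with connected fibers, of relative dimension $n$. Assume that the open set $Y_1\subset Y$ of regular values $y$ with $K_{X_y}$ ample is not empty. Let $r\ge2$ be such that $rK_{X_y}$ is very ample for all $y\in Y_1$. Let $\mu$ be a partition with $\ell\le n$ non-zero parts, and let
$$
m\ \ge\ 1+\ell+2r(|\mu|+n\ell).
$$
Then $f_\star\big((\Gamma^\mu\Om_{X/Y})^{\star\star}\ot mK_{X/Y}\big)$ admits a singular Hermitian metric with Griffiths semi-positive curvature. It is weakly positive at every point of $Y_1$ in the sense of Nakayama.
\end{mthm}

One can always take $r=2+(n+1)(n^2+n+4)/2$, by \cite{AS} and Castelnuovo--Mumford regularity. For surfaces one can take $r=5$ \cite{Bo}. Thus $f_\star(\Om_f\ot mK_{X/Y})$ is nef for $m\ge32$ in every semi-stable family of canonically polarized surfaces.

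The pluricanonical theorem needs no ampleness assumption on the fibers. In Theorem \ref{MT2}, however, ampleness cannot be weakened to bigness, whatever bound one imposes on $m$. This is shown by the next statement, which is the main step towards Theorem \ref{MT}.

\begin{mprop}\label{MP}
Let $a,b\ge1$ and $k>a+b$ be integers. There exist a semi-stable fibration $f:X\to Y$ whose general fiber is a surface of general type, a finite morphism $\tau:Y\to\BP^1$, and a non-zero homomorphism
$$
f_\star(S^a\Om_f\ot bK_{X/Y})\lra \tau^\star\CO_{\BP^1}(a+b-k).
$$
\end{mprop}

The idea is as follows. Consider the surfaces $xy=z^k(t^k-z)$, where $t$ is the parameter, and the vector field $\xi=x\partial_x-y\partial_y$. For $t\neq0$ the origin is an $A_{k-1}$ point, and $\xi$ has a second zero at $z=t^k$. The two zeros meet at $t=0$ with contact of order $k$. The contraction of a tensor with $\xi$ vanishes at the second zero, so its leading coefficient at the origin is divisible by $t^k$. This lowers the degree by $k$, while each factor $K_{X/Y}$ raises it by only $1$. Finally, a double cover which is \'etale near the singular point supplies enough global tensors without changing these degrees.

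We mention some related work. P\u aun asked whether Siu's invariance of plurigenera extends to symmetric differentials twisted by the canonical bundle; for negative results on this question, see Bogomolov--De Oliveira \cite{BDO} and Brotbek \cite{Br}. These concern jumps of dimension rather than the sign of direct images. Shibata \cite{Sh} showed that \emph{higher} direct images of pluricanonical bundles need not be weakly positive. Theorem \ref{MT2} is a direct application of \cite{PT}, combined with two classical devices: Wronskians, and the passage to projective bundles as in \cite{Mo}.

Our results mark the limits of the known positivity theorems and do not settle any of the main conjectures of the subject. In particular, we prove nothing about the higher direct images which govern the cotangent sheaves of moduli spaces.

The paper is organized as follows. In \S\ref{Spre} we fix notation and recall what we need from \cite{PT}. Theorem \ref{MT2} is proved in \S\ref{Spos}. Two families of surfaces are constructed in \S\ref{Sneg}, and Theorem \ref{MT} is deduced in \S\ref{Scl}.

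\section{Relative tensor bundles}\label{Spre}

\subsection{Notation}

We work over $\BC$ and write line bundles additively. A \emph{fibration} is a surjective morphism $f:X\to Y$ of projective manifolds with connected fibers, and $Y_0\subset Y$ is its set of regular values.

\begin{dfn}
A fibration over a curve is \emph{semi-stable} if its fibers are reduced divisors with simple normal crossings. In this case we put $\Om_f=\Om^1_{X/Y}(\log)$ and
$$
\CE_\lam(f)=f_\star\Gamma^\lam\Om_f .
$$
\end{dfn}

The sheaf $\Om_f$ is locally free, with determinant $K_{X/Y}$. It equals $\Om_{X/Y}^{\star\star}$, because $f$ is smooth outside codimension two. For $n=2$ we have
$$
\Gamma^{(a+b,b)}\Om_f=S^a\Om_f\ot bK_{X/Y}.
$$
A vector bundle on a curve is nef if and only if it has no non-zero homomorphism to a line bundle of negative degree.

\subsection{Positively curved sheaves}

A torsion free sheaf is \emph{positively curved} if it has a singular Hermitian metric such that $\log|v|$ is psh for every local section $v$ of its dual \cite[2.4.1]{PT}. This can be checked after removing a closed analytic set of codimension two. We use the following results.

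\begin{thm}[\cite{PT}]\label{PT}
Let $f:X\to Y$ be a projective surjective morphism of complex manifolds with connected fibers.

{\rm (1) [Theorem 1.1]} For $r\geq 1$, the sheaf $f_\star(rK_{X/Y})$ is zero or positively curved. Over $Y_0$ it is locally free with fibers $H^0(X_y,rK_{X_y})$, and its metric is continuous and positive definite.

{\rm (2) [2.3.2, 2.3.3, 2.4.3]} Exterior powers of a positively curved vector bundle, and its pull-backs by surjective maps, are positively curved. If $\CE\to\CE'$ is a generically surjective map of torsion free sheaves and $\CE$ is positively curved, then so is $\CE'$, with the quotient metric.

{\rm (3) [3.3.2, 3.3.5]} Let $L$ be a line bundle on $X$ with a positively curved metric which is continuous over a non-empty Zariski open set $Y_1\subset Y_0$. Then $f_\star(K_{X/Y}+L)$ is zero or positively curved. Over $Y_1$ it is locally free, and its metric has finite determinant.

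{\rm (4) [2.5.2]} A positively curved sheaf on a projective manifold is weakly positive at each point where it is locally free and its metric has finite determinant.
\end{thm}

\subsection{Singular models}

Our examples are given by singular equations. The next lemma lets us compute with these equations directly.

\begin{lem}\label{model}
Let $g:W\to\BP^1$ be a surjective morphism from an integral projective threefold, with integral general fiber. Let $W^\circ\subset W$ be the open set where $g$ is smooth. There exist a finite morphism $\tau:Y\to\BP^1$ and a semi-stable fibration $f:X\to Y$, birational over $Y$ to $W_Y=W\times_{\BP^1}Y$, such that for all $a,b\ge0$ the bundle $\CE=\CE_{(a+b,b)}(f)$ has the following properties.

{\rm (1)} A section of $\CE$ over an open set $U\subset Y$ defines a regular section of $S^a\Om_{W_Y/Y}\ot(\det\Om_{W_Y/Y})^{\ot b}$ on $W^\circ\times_{\BP^1}U$.

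{\rm (2)} Let $y\in Y$ be general, and let $S$ be a smooth projective surface birational to $g^{-1}(\tau(y))$. Every element of $H^0(S,S^a\Om_S\ot bK_S)$ is the value at $y$ of a local section of $\CE$.
\end{lem}

\begin{proof}
Resolution of singularities and semi-stable reduction \cite{KKMS} give $\tau$, $f$ and a birational morphism $X\to W_Y$. The variety $W^\circ\times_{\BP^1}Y$ is smooth, so this morphism is an isomorphism over the complement of a subset of codimension two in it. Now (1) follows from Hartogs' theorem. Assertion (2) follows from generic base change and the birational invariance of covariant tensors on smooth projective varieties.
\end{proof}

\section{Positivity for canonically polarized fibers}\label{Spos}

We prove Theorem \ref{MT2}. Write $K=K_{X/Y}$, $X_1=f^{-1}(Y_1)$ and $E=f_\star(rK)$. We remove from $Y$ the set where $E$ is not locally free. It has codimension at least two and does not meet $Y_0$.

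\subsection{Metrics on the tautological bundles}

Let $s=u\kappa$ and $s'=u'\kappa$ be local sections of $E$, written in a local frame $\kappa$ of $rK$. Let $d$ denote the relative differential. The expression $(u\,du'-u'\,du)\ot\kappa^2$ does not depend on $\kappa$, and it is alternating and $\CO_Y$-bilinear. We obtain a homomorphism
\begin{equation}\label{wr}
f^\star\Lambda^2E\lra\Om_{X/Y}\ot 2rK .
\end{equation}
It is surjective on $X_1$, since $rK_{X_y}$ is very ample for $y\in Y_1$.

Let $\Om'$ be the quotient of $\Om_{X/Y}$ by its torsion, and let $X'\supset X_1$ be the open set where $\Om'$ is locally free. Then $X\sm X'$ has codimension at least two. Taking determinants in
$$
0\to f^\star\Om_Y\to\Om_X\to\Om_{X/Y}\to0
$$
gives $\det\Om'=K-R$, where $R$ is an effective divisor disjoint from $X_1$.

Let $\pi:Z\to X$ be a projective resolution of the main component of the $\ell$-fold fiber product of $\BP(\Om')$ over $X$. We choose it so that nothing is modified over $X'$. Let $Q_1,\dots,Q_\ell$ be the tautological quotient line bundles of $\pi^\star\Om'$, and put $h=f\circ\pi$.

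\begin{lem}\label{taut}
The line bundles $\pi^\star K$ and $Q_i+2r\pi^\star K$ have positively curved metrics which are continuous on $h^{-1}(Y_1)$.
\end{lem}

\begin{proof}
Evaluation and \eqref{wr} give homomorphisms $h^\star E\to r\pi^\star K$ and $h^\star\Lambda^2E\to Q_i+2r\pi^\star K$. They are surjective on $h^{-1}(Y_1)$. Apply \ref{PT}(1) and (2).
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

Put $c=m-1-\ell-2r(|\mu|+n\ell)\ge0$ and
$$
L=\sum_{i=1}^\ell(\mu_i+n)(Q_i+2r\pi^\star K)+c\,\pi^\star K .
$$
By \ref{taut} and \ref{PT}(3), the sheaf $h_\star(K_{Z/Y}+L)$ is positively curved. Over $Y_1$ it is locally free and its metric has finite determinant.

Over $X'$ we have $K_{Z/X}=\ell\,\pi^\star(K-R)-n\sum Q_i$, and therefore
$$
K_{Z/Y}+L=\sum\mu_iQ_i+\pi^\star(mK-\ell R).
$$
The direct image of this bundle on $X'$ is
$$
S^{\mu_1}\Om'\ot\dots\ot S^{\mu_\ell}\Om'\ot(mK-\ell R).
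$$
By Pieri's rule, $\Gamma^\mu$ is a direct summand of $S^{\mu_1}\ot\dots\ot S^{\mu_\ell}$. Since $R$ is effective, we obtain on $X'$ a homomorphism
$$
\pi_\star(K_{Z/Y}+L)\lra(\Gamma^\mu\Om_{X/Y})^{\star\star}\ot mK .
$$
It extends to $X$ because the target is reflexive, and it is a split surjection on $X_1$. Its direct image by $f$ is thus a split surjection over $Y_1$. By \ref{PT}(2), the sheaf in Theorem \ref{MT2} is positively curved, and over $Y_1$ it is locally free with a metric of finite determinant. The metric extends across the set that we removed, and \ref{PT}(4) gives the weak positivity. \qed

\section{Negative quotients for families of surfaces}\label{Sneg}

\subsection{A pencil of $A_{k-1}$ singularities}

Fix $a,b\ge1$ and $k>a+b$.

\begin{setup}\label{pencil}
Let $\varphi=z_1^k-z_2^{k+1}$ and $V=\{xy=\varphi\}\subset\BC^4$. Let $B$ be the blow-up of the $(z_1,z_2)$-plane at the origin, with exceptional curve $e$. We regard $B$ as the total space of $\CO_{\BP^1}(-1)$. Let $\Delta\subset B$ be the strict transform of $\{\varphi=0\}$. Put
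$$
T=\{xy=\varphi\}\subset\BC^2\times B,
$$
and let $\rho:T\to B$ be the projection. In the two charts of $B$, the equation of $T$ is
\begin{align*}
xy&=z^k(t^k-z), & (z_1,z_2)&=(tz,z),\\
xy&=z^k(1-t'^{\,k+1}z), & (z_1,z_2)&=(z,t'z).
\end{align*}
In each chart the last factor defines $\Delta$. The following facts can be read from these equations.

(1) The morphism $T\to\BP^1$ is smooth outside the section $\sigma=\{x=y=0\}\times e$.

(2) The curve $\Delta$ projects isomorphically onto the $t$-line, and
$$
\CO_B(\Delta)|_e=\CO(k),\qquad \CO_B(-e)|_e=K_{B/\BP^1}|_e=\CO(1).
$$

(3) In each chart $K_{T/\BP^1}$ is generated by $\omega=dx\wedge dz/x$. Sending $dz$ to $\omega$ identifies $\rho^\star K_{B/\BP^1}$ with $K_{T/\BP^1}$.

(4) The circle acts on $T$ over $B$ by $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$. It preserves $\omega$ and the vector field $\xi=x\partial_x-y\partial_y$, which is tangent to the fibers of $\rho$.
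\end{setup}

On the fiber $T_t$, for $t\ne0,\infty$, consider the tensors
$$
\eta=z(t^k-z)\frac{dx}{x},\qquad \alpha=\eta^a\ot\omega^b .
$$
They are regular on every resolution of $T_t$. Indeed, $dx/x$ has at most simple poles, and these lie on $\{x=0\}$, where $z(t^k-z)$ vanishes. The form $\omega$ is regular because the only singularity of $T_t$ is a rational double point.

\begin{lem}\label{cover}
Let $N$ be large, and let $P(x,y,z_1,z_2)$ be a general polynomial of degree $2N$. Put $T'=\{w^2=P\}\subset T\times\BC$. For general $t$, the surface $T'_t$ is birational to a smooth projective surface $S$ of general type, and
$$
\alpha/w^b\in H^0(S,S^a\Om_S\ot bK_S).
$$
\end{lem}

\begin{proof}
Choose a smooth projective threefold $\overline T$, birational to $T$, with morphisms to $\BP^1$ and to the closure of $V$ in $\BP^4$. Let $H$ be the pull-back of the hyperplane at infinity. It is big, and $|H|$ is free.

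For general $t$ the fiber $F=\overline T_t$ is smooth, and $F\sm H$ is a resolution of $T_t$. We view $\alpha$ as a rational relative tensor on $\overline T$. Its horizontal poles lie in $H$. Hence for $N$ large and $t$ general, the polar divisor of $\alpha|_F$ is at most $NH|_F$, and $K_F+NH|_F$ is big.

By Bertini's theorem, $P$ defines a smooth member of $|2NH|$. Its restriction to the general $F$ is smooth and non-empty. Let $p:S\to F$ be the corresponding double cover. Division by $w$ gives an isomorphism $p^\star(K_F+NH)\cong K_S$. Thus $S$ is of general type, and $\alpha/w^b$ is regular because $b\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{MP}}

Let $W\to\BP^1$ be a projective compactification of $T'\to\BP^1$. Let $\tau$, $f$ and $\CE$ be given by \ref{model}. A subscript $Y$ denotes base change by $\tau$.

\smallskip
(1) \emph{A neighborhood of $\sigma$.}
Since $P(0)\neq0$, the function $P$ has a nowhere vanishing square root on a polydisc $\{|x|,|y|<\varepsilon,\ |z_1|,|z_2|<\delta\}$. We take $\delta$ so small that $|\varphi|<\varepsilon^2/2$ there. Let $\CN\subset T$ be the inverse image of this polydisc, and let $B'\subset B$ be the inverse image of $\{|z_1|,|z_2|<\delta\}$.

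The square root identifies $\CN$ with an open subset of $T'$, and then $\CN\sm\sigma\subset W^\circ$. The set $\CN$ is stable under the circle. Each fiber of $\rho:\CN\to B'$ is an annulus or a union of two discs meeting at their centers. Moreover $\rho$ has the holomorphic section $(x,y)=(\varepsilon/2,2\varphi/\varepsilon)$. Hence every circle invariant holomorphic function on $\CN$ is constant on the fibers of $\rho$ and descends to $B'$. The same holds locally over $B'$, and after base change to $Y$.

\smallskip
(2) \emph{Contraction and averaging.}
Let $s$ be a local section of $\CE$. By \ref{model}(1), the contraction $s(\xi,\dots,\xi)$ is a holomorphic section of $\rho^\star(bK_{B_Y/Y})$ on the corresponding part of $\CN_Y\sm\sigma_Y$. The threefold $\CN_Y$ is a hypersurface which is smooth outside the curve $\sigma_Y$. It is therefore normal, and the section extends across $\sigma_Y$.

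Its average over the circle descends to a section $G_s$ of $bK_{B_Y/Y}$ on the corresponding part of the smooth surface $B'_Y$. The map $s\mapsto G_s$ is $\CO_Y$-linear.

\smallskip
(3) \emph{$G_s$ vanishes on $\Delta_Y$.}
Let $q\in B'_Y$ be a point of $\Delta_Y\sm e_Y$. Then $(0,0,q)$ belongs to $\CN_Y\sm\sigma_Y$, where $s$ is a regular tensor. The field $\xi$ vanishes at this point, and so does $s(\xi,\dots,\xi)$, because $a\ge1$. The point is fixed by the circle, so $G_s(q)=0$. The divisor $\Delta_Y$ is reduced by \ref{pencil}(2). Hence $G_s$ is a section of $bK_{B_Y/Y}-\Delta_Y$.

\smallskip
(4) \emph{The order of $G_s$ along $e_Y$.}
By \ref{model}(2) and \ref{cover}, there is a local section $s$ whose value on a general fiber is $\alpha/w^b$. On this fiber
$$
s(\xi,\dots,\xi)=z^a(t^k-z)^a\,w^{-b}\,\omega^b .
$$
The average of $w^{-b}$ takes the non-zero value $w(0)^{-b}$ at the origin. Thus the restriction of $G_s$ to this fiber vanishes to order exactly $a$ at $z=0$.

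Let $j$ be the largest integer such that all the $G_s$ vanish to order at least $j$ along $e_Y$. We have shown that $0\le j\le a$.

\smallskip
(5) \emph{Conclusion.}
The divisors $\Delta_Y$ and $e_Y$ have no common component, so every $G_s$ is a section of $bK_{B_Y/Y}-\Delta_Y-je_Y$. Restricting to $e_Y\cong Y$ and using \ref{pencil}(2), we obtain a homomorphism
$$
\CE\lra(bK_{B_Y/Y}-\Delta_Y-je_Y)|_{e_Y}=\tau^\star\CO(b-k+j).
$$
It is non-zero by the choice of $j$. Since $j\le a$, the target embeds in $\tau^\star\CO(a+b-k)$. \qed

\subsection{Symmetric differentials without twist}

For $b=0$ the argument of \ref{cover} produces no tensors, so we use another family. The local computation at the nodes below is classical; compare \cite{BDO}.

\begin{prop}\label{untw}
Let $a\ge2$. There exist a semi-stable fibration $f:X\to Y$ whose general fiber is a surface of general type, a finite morphism $\tau:Y\to\BP^1$, and a non-zero homomorphism $f_\star S^a\Om_f\to\tau^\star\CO(-1)$.
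\end{prop}

\begin{proof}
(1) Let $C$ be a smooth plane quartic, and let $s_0,s_1\in H^0(C,2K_C)$ be general. Put $M=K_C\boxtimes\CO(1)$ on $C\times\BP^1$, and
$$
q=t_0^2s_0+t_1^2s_1\in H^0(C\times\BP^1,2M).
$$
The divisor $\{q=0\}$ contains no curve $C\times\{t\}$. Let $D=\{w^2=q\}$ be the double cover of $C\times\BP^1$ in the total space of $M$. Let $F$ be a curve of genus two with hyperelliptic involution $\iota$, and let $W$ be the quotient of $D\times F$ by $(w\mapsto-w,\ \iota)$.

For general $t$, the map $D_t\times F\to W_t$ is \'etale outside finitely many points, which give nodes of $W_t$. So the minimal resolution $S$ of $W_t$ is of general type.

\smallskip
(2) Fix a Weierstrass point $o\in F$ and a coordinate $z$ at $o$ with $\iota^\star z=-z$. Let $s\in H^0(S,S^a\Om_S)$. Its pull-back to $D_t\times F$ is regular, and near $D_t\times\{o\}$ it has the form
$$
s=\sum_{i=0}^aA_i(v,z)\,dv^{a-i}dz^i,
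$$
where $v$ is a coordinate on $D_t$. The coefficient $A_0$ does not depend on $z$, because $F$ is compact. The expression $A=A_1(v,0)\,dv^{a-1}$ is a global section of $(a-1)K_{D_t}$, anti-invariant under $w\mapsto-w$.

We claim that $A$ vanishes to order at least $a$ at each ramification point of $D_t\to C$. Choose $v$ centered at such a point, with $v^2$ a coordinate on $C$. Then $u=v^2$ and $\zeta=z/v$ are coordinates on a chart of $S$. Since $du=2v\,dv$, the coefficient of $dv^a$ in the coordinates $(v,\zeta)$ is divisible by $v^a$. This coefficient is
$$
A_0(v)+A_1(v,v\zeta)\,\zeta+A_2(v,v\zeta)\,\zeta^2+\cdots .
$$
Its derivative with respect to $\zeta$ at $\zeta=0$ is $A_1(v,0)$, which proves the claim.

Consequently $A/w$ is the pull-back of a regular section
$$
\gamma_s\in H^0\big(C,(a-1)K_C-M|_{C\times\{t\}}\big).
$$

\smallskip
(3) The map $s\mapsto\gamma_s$ is not zero. Its target is isomorphic to $H^0(C,(a-2)K_C)$, so it contains some $\gamma\ne0$. Choose $\theta\in H^0(F,K_F)$ with $\theta(o)\neq0$. Then $w\theta$ is an invariant $M$-valued $1$-form. Near each fixed point it is a multiple of $v\,dz$ by an invariant function, in coordinates of the above kind. We have
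$$
v\,dz=\tfrac12\zeta\,du+u\,d\zeta=\tfrac12(v/z)\,d(z^2),
$$
so $w\theta$ is regular in both charts of $S$ over each node. Thus $s=\gamma\cdot w\theta$ belongs to $H^0(S,S^a\Om_S)$, and $\gamma_s$ is a non-zero multiple of $\gamma$.

\smallskip
(4) Apply \ref{model} to $W\to\BP^1$, and let $s$ be a section of $f_\star S^a\Om_f$ over a Zariski open set $U\subset Y$. Over $\{q\ne0\}$, the maps $D\to C\times\BP^1$ and $D\times F\to W$ are \'etale, so $W\to\BP^1$ is smooth there. By \ref{model}(1), the formula $A/w$ defines a rational section $\gamma_s$ of
$$
(a-2)K_C\boxtimes\tau^\star\CO(-1)
$$
on $C\times U$, regular outside $\{q=0\}$. By (2) it is regular on the general fiber. Since $\{q=0\}$ contains no fiber, it is regular everywhere. We obtain a homomorphism
$$
f_\star S^a\Om_f\lra H^0(C,(a-2)K_C)\ot\tau^\star\CO(-1).
$$
It is non-zero by (3) and \ref{model}(2), and one of its components is the required map.
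\end{proof}

\section{The classification}\label{Scl}

\subsection{Proof of Theorem \ref{MT}}

$(3)\Rightarrow(2)$. For $mK_{X/Y}$ with $m\ge1$ this is \ref{PT}(1), and the case $m=0$ is trivial.

By \cite{St}, the bundle $f_\star\Om^p_f$ is the last step $F^p$ of the Hodge filtration on the canonical extension of $R^pf_\star\BC|_{Y_0}$, whose local monodromies are unipotent. Its Hodge metric has semi-positive curvature over $Y_0$ \cite{Gr}. Let $v$ be a local section of the dual bundle near a critical value $t=0$. Then $\log|v|$ is subharmonic for $t\ne0$. By the norm estimates of \cite{Sc}, it is bounded above by a multiple of $\log\log|t|^{-1}$. It therefore extends as a subharmonic function across $t=0$.

\smallskip
$(2)\Rightarrow(1)$. By \ref{PT}(2), a quotient line bundle of $\CE_\lam(f)$ is positively curved. Its degree is thus non-negative.

\smallskip
$(1)\Rightarrow(3)$. Suppose that (3) fails. We construct $f$ such that $\CE_\lam(f)$ is not nef.

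Assume first that $\lam_n\ge0$. Put $a=\lam_1-\lam_n$ and $b=\lam_n$. The failure of (3) means that $a\ge1$ and $(a,b)\ne(1,0)$. Use Proposition \ref{MP} if $b\ge1$, and \ref{untw} if $b=0$. We get a semi-stable fibration $f_0:X_0\to Y$ in surfaces of general type such that $\CE_{(\lam_1,\lam_n)}(f_0)$ is not nef.

Let $C$ be a curve of genus two, and let $f:X_0\times C^{n-2}\to Y$ be the induced fibration. It is semi-stable, and its general fiber is of general type. The bundle $\Om_f$ is the direct sum of the pull-backs of $\Om_{f_0}$ and of the canonical bundles of the $n-2$ curves.

The representation $\Gamma^\lam$ has the weight $(\lam_1,\lam_n,\lam_2,\dots,\lam_{n-1})$. No weight of $\Gamma^\lam$ has an entry larger than $\lam_1$, so this is a highest weight for the subgroup $GL_2\times(\BC^\star)^{n-2}$. By complete reducibility and the K\"unneth formula, $\CE_\lam(f)$ has the direct summand
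$$
\CE_{(\lam_1,\lam_n)}(f_0)\ot\bigotimes_{i=2}^{n-1}H^0(C,\lam_iK_C).
$$
The vector spaces here are non-zero because $\lam_i\ge0$. Hence $\CE_\lam(f)$ is not nef. This also proves the last assertion of the theorem.

Assume now that $\lam_n=-d<0$. Let $f_0:X_0\to\BP^1$ be the ruled surface $\BP(\CO\oplus\CO(1))$, let $A$ be an abelian variety of dimension $n-1$, and let $f:X_0\times A\to\BP^1$ be the induced fibration. The pull-back of $-dK_{X_0/\BP^1}$ is a direct summand of $\Gamma^\lam\Om_f$. Its direct image is $\bigoplus_{|i|\le d}\CO(i)$, which is not nef. \qed

\subsection{Remarks}

\begin{rem}
If the general fiber is only of general type, the map \eqref{wr} is still generically surjective as soon as $rK_{X_y}$ defines a birational map. So the line bundle $L$ of \S\ref{Spos} is still positively curved. Its metric may, however, have poles on the general fiber, and then not every holomorphic tensor need be square integrable. Proposition \ref{MP} shows that no other choice of metric can repair this with a twist depending only on $n$ and $\mu$. In the family with parameter $k$, the bundle $f_\star(\Om_f\ot mK_{X/Y})$ fails to be nef for every $m$ with $1\le m\le k-2$, provided $N$ in \ref{cover} is large.
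\end{rem}

\begin{rem}
Our constructions allow singular fibers. We do not know for which $\lam$ with $\lam_n\ge0$ the bundle $\CE_\lam(f)$ is nef for all \emph{smooth} fibrations over projective curves. Nor do we know the best bound on $m$ in Theorem \ref{MT2}.
\end{rem}

\end{document}
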